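\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{The Curvature and Multiplicity of Completely Positive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Gauss--Bonnet--Chern theorem for pure completely positive maps on semifinite factors. For a regular subproduct system, curvature equals an algebraic multiplicity precisely when the dimensions of the system satisfy a F\o lner condition. The integrality of curvature for several classes of noncommuting operators follows.

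\medskip\noindent\textbf{2020 Subject Classification} Primary: 46L55, 47A13. Secondary: 46L08, 46L10.
\end{abstract}

\section{Introduction}

Arveson's curvature of a commuting row contraction is defined analytically, but it turns out to be algebraic. For pure graded tuples of finite rank, this is his Gauss--Bonnet--Chern theorem \cite{Ar00}. Without the grading, Greene, Richter and Sundberg \cite{GRS} showed that the curvature is still an integer, and Fang \cite{Fa} identified it with the Samuel multiplicity. (Its relation to Arveson's Euler characteristic in the ungraded case is studied in \cite{WZZ}.) The integrality theorem rests on the boundary values of multipliers on the ball.

The noncommutative theory has looked quite different. The curvature that Kribs \cite{Kr} and Popescu \cite{Po} introduced for arbitrary row contractions takes a continuum of values. Muhly and Solel \cite{MS} extended it to a contractive normal completely positive map $\Theta$ on a semifinite factor by the formula
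\[
K(\Theta,\tr)=\lim_{n\to\infty}\frac{\tr(I-\Theta^n(I))}{1+d+\dots+d^{n-1}},
\]
where $d=d(\Theta)$ is the index of $\Theta$. Their paper gives no algebraic formula for this number. One is led to ask which property of commuting tuples makes their curvature algebraic. We shall show that it is the slow growth of the index, rather than commutativity.

The natural setting is that of a subproduct system $X=(X_n)$ \cite{SS}, which records the homogeneous relations satisfied by the Kraus operators of $\Theta$. Curvature was considered in this setting by Sarkar, Trivedi and Veerabathiran \cite{STV}. Let $d_n$ be the dimension of $X_n$ and put $s_n=d_0+\dots+d_{n-1}$. For the smallest system attached to $\Theta$ one has $d_n=d(\Theta^n)$. Let $N_n$ be the projection onto the kernel of $\Theta^n(I)$. Our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{GB}
\lim_{n\to\infty}\frac{\tr(I-\Theta^n(I))}{s_n}=\lim_{n\to\infty}\frac{\tr(N_n)}{s_n}.
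\end{equation}
The left side is the curvature. The right side is a multiplicity, which does not change when the Hilbert space is given an equivalent norm. We prove that, for a regular system (Definition \ref{regular}), (\ref{GB}) holds for all pure maps with $\tr(I-\Theta(I))<\infty$ \emph{if and only if} $d_n/s_n\to0$. The same condition is equivalent to the invariance of curvature under similarity. We assume neither a grading nor that $I-\Theta(I)$ has finite rank.

The systems underlying the curvatures of Arveson, Kribs, Popescu, and Muhly and Solel are all regular. So is every system whose fibres are irreducible correspondences. For these systems there is a dichotomy (Corollary \ref{dichotomy}): either $d_n$ grows subexponentially and (\ref{GB}) holds, or the curvature takes every value in $[1,\infty)$ on a single similarity class. For row contractions we deduce that the curvature is an integer whenever the relations define a domain that is regular and satisfies $d_n/s_n\to0$ (Theorem \ref{integer}). This applies to $q$-commuting tuples with $|q|=1$ and to tuples satisfying the homogeneous relations of a torsion-free nilpotent group. It also gives a proof of the commutative integrality theorem that uses no function theory.

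In place of boundary values we use an inequality for determinants of triangular operators, in the spirit of Jensen's inequality for subdiagonal algebras \cite{Ar67}. The idea of controlling small eigenvalues by a determinant is L\"uck's \cite{Lu}. The principle that an initial term controls von Neumann rank appears in Linnell's work on zero divisors \cite{Li}. Examples \ref{notpure} and \ref{irregular} show that neither purity nor regularity can be deleted from our theorem. We do not claim that regularity is necessary for (\ref{GB}).

Section 2 collects the definitions and tools. Section 3 proves the main theorem for representations of subproduct systems. Section 4 applies it to completely positive maps and row contractions, and contains the examples.

\section{Preliminaries}

\subsection{Modules, traces and determinants}

Throughout, $M$ is a finite factor with separable predual and normalized trace. The case $M=\C$ is allowed. A \emph{module} is a separable Hilbert space with a normal unital representation of $M$. Operators between modules are understood to be bounded module maps, and subspaces to be closed submodules.

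The commutant $\End(Y)$ of $M$ on a module $Y$ carries its natural trace $\tr$ \cite[Section 2.1]{MS}. We put $\dim Y=\tr(I_Y)$ and $\|a\|_2^2=\tr(a^*a)=\tr(aa^*)$. The closed range of an operator $a$ has the same dimension as $(\ker a)^\perp$. If $\E$ is a $W^*$-correspondence over $M$ of finite left dimension, then \cite[Section 2.2]{MS}
\begin{equation}\label{amp}
\tr(I_\E\otimes a)=\dim_l(\E)\,\tr(a),\qquad a\in\End(Y)_+ .
\end{equation}

\begin{lemma}\label{triangular}
Let $\G=\G_0\oplus\dots\oplus\G_m$ have finite dimension and let $F:\G\to\F$ be an operator. Suppose $P_0,\dots,P_m$ are projections on $\F$ such that $P_iF$ vanishes on $\G_j$ for $j>i$. Put $G_i=P_iF|\G_i$. Then, for $\lambda>0$,
\[
\tr\log(\lambda+F^*F)\ge\sum_i\tr\log(\lambda+G_i^*G_i).
\]
\end{lemma}

\begin{proof}
Write $A=\lambda+F^*F$ as a $2\times2$ matrix relative to $\G_0\oplus\G_0^\perp$. Then $A=U^*(S\oplus A_{22})U$, where $S$ is the Schur complement of $A_{22}$ and $U$ is unipotent and triangular. The Fuglede--Kadison determinant \cite{FK} is multiplicative and equals $1$ on $U$. Hence $\tr\log A=\tr\log S+\tr\log A_{22}$. For $\xi\in\G_0$,
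\[
\langle S\xi,\xi\rangle=\inf_{\zeta\perp\G_0}\bigl(\lambda\|\xi+\zeta\|^2+\|F(\xi+\zeta)\|^2\bigr)\ge\lambda\|\xi\|^2+\|G_0\xi\|^2,
\]
because $P_0F(\xi+\zeta)=G_0\xi$. Now use the operator monotonicity of the logarithm, and apply induction to $A_{22}$.
\end{proof}

\subsection{Subproduct systems and their representations}

Let $\E$ be a $W^*$-correspondence over $M$ of finite left dimension. A \emph{subproduct system} $X$ over $\E$ is given by bimodule projections $p_n$ on $\E^{\otimes n}$ such that $p_0$ and $p_1$ are the identities and $p_{m+n}\le p_m\otimes p_n$. We write $X_n$ for the range of $p_n$, and we continue to write $p_n$ for $p_n\otimes I_Y$. Put
\[
d_n=\dim_l(X_n),\qquad s_n=\sum_{j<n}d_j .
\]
We always assume that $d_n>0$ for all $n$ and that $s_n\to\infty$. We call $X$ \emph{amenable} if $d_n/s_n\to0$. In that case $s_{n-m}/s_n\to1$ for each fixed $m$.

As in \cite[Section 2.3]{MS}, a representation $T$ of $\E$ on a module $H$ amounts to a contraction $\tilde T:\E\otimes H\to H$. Set $\tilde T_0=I$ and $\tilde T_{n+1}=\tilde T(I_\E\otimes\tilde T_n)$. We say that $T$ is a \emph{representation of $X$} if $\tilde T_n=\tilde T_np_n$ for all $n$. The associated completely positive map $\Theta$ on $\End(H)$ satisfies $\Theta^n(a)=\tilde T_n(I\otimes a)\tilde T_n^*$. By (\ref{amp}),
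\begin{equation}\label{est}
\tr\Theta^n(a)=\|\tilde T_n(I_{X_n}\otimes a^{1/2})\|_2^2\le d_n\tr(a),\qquad a\ge0 .
\end{equation}
Put $\Delta=(I-\Theta(I))^{1/2}$. The representation has \emph{finite defect} if $\tr(\Delta^2)<\infty$. It is \emph{pure} if $\Theta^n(I)\to0$ strongly.

\begin{definition}
Let $T$ have finite defect, and let $N_n$ be the projection onto $\ker\Theta^n(I)=\ker\tilde T_n^*$. Put
\[
\kappa_n=\tr(I-\Theta^n(I)),\qquad e_k=\tr(N_{k+1}-N_k).
\]
The \emph{curvature} and the \emph{multiplicity} of $T$ are
\[
K(T)=\lim_n\kappa_n/s_n,\qquad e(T)=\lim_n\tr(N_n)/s_n,
\]
whenever these limits exist.
\end{definition}

Since $N_n\le I-\Theta^n(I)$, we have
\begin{equation}\label{trivial}
\sum_{k<n}e_k=\tr(N_n)\le\kappa_n\le s_n\tr(\Delta^2).
\end{equation}
An operator $a:H\to H'$ \emph{intertwines} $T$ and $T'$ if $a\tilde T=\tilde T'(I\otimes a)$. If $a$ has dense range, then $a^*$ maps $\ker(\tilde T_n')^*$ injectively into $\ker\tilde T_n^*$. Therefore
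\begin{equation}\label{mono}
\tr(N_n')\le\tr(N_n).
\end{equation}
In particular, the multiplicity is the same for \emph{similar} representations, that is, for representations intertwined by an invertible operator.

\subsection{Regular systems}

Let $Z$ be a module of finite dimension, and let $Y$ be a subspace of $X_k\otimes Z$ with projection $q_Y$. For $i\ge k$ define a positive contraction on $X_i\otimes Z$ by
\[
B_i(Y)=p_i(I_{X_{i-k}}\otimes q_Y)p_i .
\]
Its closed range is the degree $i$ part of the graded module generated by $Y$. The following rank counts only the part of its spectrum that stays away from zero:
\[
\rk(Y)=\lim_{\eta\downarrow0}\ \liminf_{n\to\infty}\ \frac1{s_n}\sum_{i=k}^{n-1}\tr 1_{[\eta,1]}(B_i(Y)).
\]

\begin{definition}\label{regular}
The system $X$ is \emph{regular} if $\rk(Y)\ge\dim Y/d_k$ for all $k$, $Z$ and $Y$ as above. It is \emph{balanced} if, for every $n$, every module $Z$ and every positive $a\in\End(X_n\otimes Z)$,
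\begin{equation}\label{bal}
\tr\bigl(p_{n+1}(I_\E\otimes a)p_{n+1}\bigr)=\frac{d_{n+1}}{d_n}\tr(a).
\end{equation}
\end{definition}

The full system $X_n=\E^{\otimes n}$ is balanced, by (\ref{amp}).

\begin{proposition}\label{balanced}
Let $X$ be balanced. Then:
\begin{enumerate}
\item[(1)] $X$ is regular.
\item[(2)] The ratios $d_{n+1}/d_n$ decrease to $D=\lim d_n^{1/n}\ge1$, and $X$ is amenable if and only if $D=1$.
\item[(3)] Every representation with finite defect has a curvature.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Iterating (\ref{bal}) gives $\tr B_i(Y)=d_i\dim Y/d_k$. Also,
\[
\tr1_{[\eta,1]}(B_i(Y))\ge\tr B_i(Y)-\eta\, d_i\dim Z .
\]
Sum over $i$, divide by $s_n$, and take the limits.

(2) Apply (\ref{bal}) with $Z=\E\otimes L^2(M)$ and $a=p_{n+1}$. The projection $p_{n+2}$ lies under both $p_{n+1}\otimes I_\E$ and $I_\E\otimes p_{n+1}$. Hence $d_{n+2}\le d_{n+1}^2/d_n$. The limit $D$ of the ratios is at least $1$ because $s_n\to\infty$. It follows that $d_n/s_n\to D-1$.

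(3) Put $b_n=(I\otimes\Delta)\tilde T_n^*\tilde T_n(I\otimes\Delta)$, so that $\tr(b_n)=\kappa_{n+1}-\kappa_n$. Since $\tilde T$ is a contraction, $b_{n+1}\le p_{n+1}(I_\E\otimes b_n)p_{n+1}$. So $\tr(b_n)/d_n$ is nonincreasing. Its limit is also the limit of the weighted averages $\kappa_n/s_n$.
\end{proof}

\begin{lemma}\label{irreducible}
If every $X_n$ is an irreducible correspondence, then $X$ is balanced.
\end{lemma}

\begin{proof}
The left side of (\ref{bal}) is a normal weight in $a$, dominated by $d_1\tr$. It therefore has a bounded density $h\in\End(X_n\otimes Z)$. The weight is invariant under conjugation by $I\otimes u$ for every unitary $u\in\End(Z)$, so $h$ commutes with $I\otimes\End(Z)$. By Rieffel's commutant theorem (see \cite[Section 2.2]{MS}), $h=h_0\otimes I$, where $h_0$ is a bimodule map on $X_n$. Thus $h$ is a scalar. Taking $a=I\otimes q$ with $0<\tr(q)<\infty$ shows that this scalar is $d_{n+1}/d_n$.
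\end{proof}

\subsection{The Poisson kernel}\label{poisson}

We recall the model of Arveson and Popescu \cite{Ar00,Po} in the form we need. Let $T$ be a pure representation of $X$, let $\D$ be the closed range of $\Delta$, and put
\[
\F=\bigoplus_{n\ge0}X_n\otimes\D .
\]
Write $P_n$ for the projection onto the $n$th summand. The symbols $P_{<n}$, $P_{\ge n}$, $\F_{<n}$ and so on have the obvious meanings. For a spectral projection $q$ of $\Delta$ on $\D$, put $\hat q=\bigoplus_n I_{X_n}\otimes q$.

Define $V:H\to\F$ by $Vh=((I\otimes\Delta)\tilde T_n^*h)_{n\ge0}$. Then
\begin{equation}\label{V}
V^*P_n\hat qV=\Theta^n(\Delta^2q),\qquad V^*P_{<n}V=I-\Theta^n(I).
\end{equation}
By purity, $V$ is an isometry. Let $\M=\ker V^*$, so that $P_\M=I-VV^*$. By (\ref{V}), $V$ maps $\ker\Theta^n(I)$ onto
\[
Z_n:=\F_{<n}\cap\M^\perp,\qquad\text{so that}\qquad\dim Z_n=\tr(N_n).
\]

Finally, let $C_j:X_j\otimes\F\to\F$ be the contraction that acts as $p_{j+n}$ on $X_j\otimes X_n\otimes\D$. It raises degrees by $j$ and intertwines $I\otimes\hat q$ with $\hat q$. Since $\tilde T_{j+n}p_{j+n}=\tilde T_j(I\otimes\tilde T_n)$, we have $V^*C_j=\tilde T_j(I\otimes V^*)$. Consequently,
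\begin{equation}\label{inv}
C_j(X_j\otimes\M)\subseteq\M .
\end{equation}

\section{The Curvature and Multiplicity of a Representation}

By (\ref{trivial}), the multiplicity cannot exceed the curvature. The next proposition supplies the reverse inequality, one degree at a time.

The proof starts with elements of $\M$ having prescribed initial terms in degree $k$, and multiplies them by $X_j$. Regularity and Lemma \ref{triangular} show that enough of the products are quantitatively independent. Amenability shows that they lie almost entirely in $\F_{<n}$. This forces $P_\M$ to have large trace on $\F_{<n}$.

\begin{proposition}\label{key}
Let $X$ be regular and amenable, and let $T$ be a pure representation of $X$ with finite defect. Then, for every $k\ge0$,
\[
\limsup_{n\to\infty}\kappa_n/s_n\le e_k/d_k .
\]
\end{proposition}

\begin{proof}
Fix $k$ and $0<\varepsilon<1$. By a \emph{cut-off} we mean a projection $1_{(\alpha,1]}(\Delta^2)$ with $\alpha>0$. The cut-offs have finite trace and increase to $I_\D$. Choose a cut-off $q_0$ with $\tr(\Delta^2(I-q_0))<\varepsilon$, and put $r_0=\tr(q_0)$.

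\medskip\noindent\emph{Step 1. Elements of $\M$ with prescribed initial terms.}
Consider the operator $R=P_{\le k}P_\M P_{\le k}$ on $\F_{\le k}$. Its kernel is $Z_{k+1}$, and $\tr(I-R)=\kappa_{k+1}<\infty$. So for $0<\delta<1$ the spectral subspace $U$ of $R$ for $[0,\delta)$ has finite dimension, and it decreases to $Z_{k+1}$ as $\delta\downarrow0$. Fix $\delta$ with $\dim U\le\dim Z_{k+1}+\varepsilon d_k$, and set
\[
Y=(X_k\otimes q_0\D)\cap U^\perp,\qquad y=\dim Y .
\]
The complement of $Y$ in $X_k\otimes q_0\D$ is the closure of $P_k\hat q_0U$. The operator $P_k\hat q_0$ vanishes on $Z_k\subseteq U$, so this complement has dimension at most $e_k+\varepsilon d_k$. Thus
\begin{equation}\label{y}
y/d_k\ge r_0-e_k/d_k-\varepsilon .
\end{equation}
Since $R$ is invertible on $\F_{\le k}\ominus U$, we may define
\[
f=P_\M R^{-1}|Y:Y\to\M .
\]
Then $P_{\le k}f$ is the inclusion of $Y$. In other words, $f$ takes values in $\F_{\ge k}$, and its degree $k$ part is the inclusion. Also $\|f\|_2<\infty$, because $y<\infty$.

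\medskip\noindent\emph{Step 2. The remaining choices.}
The order of the following choices matters. By regularity, choose $0<\eta<1$ such that, for all large $n$,
\begin{equation}\label{beta}
\beta_n:=\sum_{i=k}^{n-1}\tr1_{[\eta,1]}(B_i(Y))\ge(y/d_k-\varepsilon)s_n .
\end{equation}
Put $c=\|f\|_2^2+y\log(1/\eta)$. Next choose $\lambda>0$ so small that $\ell=\log(1+1/\lambda)$ satisfies
\begin{equation}\label{ell}
\ell>2,\qquad 2y+4+c<\varepsilon(\ell-2).
\end{equation}
Finally, since $\|f\|_2$ and $\|V\Delta\|_2$ are finite, we can choose a cut-off $q_1\ge q_0$ with
\begin{equation}\label{spill}
\|(I-\hat q_1)f\|_2^2+\|(I-\hat q_1)V\Delta\|_2^2<\varepsilon\lambda .
\end{equation}
Put $r_1=\tr(q_1)$, and regard $Y'=(q_1-q_0)\D$ as a subspace of the degree zero part of $\F$. Let $\iota$ be its inclusion into $\F$, and put
\[
f'=P_\M\iota=\iota-V\Delta|Y' .
\]
This is a contraction from $Y'$ into $\M$. Its degree zero part is $(I-\Delta^2)|Y'$.

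\medskip\noindent\emph{Step 3. A triangular operator.}
Let $n>k$ be large enough for (\ref{beta}). For $0\le i<n$ put
\[
\G_i=(X_{i-k}\otimes Y)\oplus(X_i\otimes Y'),
\]
omitting the first summand if $i<k$. Let $\G=\bigoplus_{i<n}\G_i$. Its dimension is $\gamma=\gamma_0+\gamma_1$, where $\gamma_0=ys_{n-k}$ and $\gamma_1=(r_1-r_0)s_n$.

Define $F:\G\to\F$ to be $C_j(I\otimes f)$ on $X_j\otimes Y$ and $C_j(I\otimes f')$ on $X_j\otimes Y'$. Its range lies in $\M$, by (\ref{inv}). By (\ref{amp}),
\begin{equation}\label{HS}
\tr(F^*F)\le s_n\|f\|_2^2+\gamma_1 .
\end{equation}
We have $F\G_i\subseteq\F_{\ge i}$, so Lemma \ref{triangular} applies. The operator $G_i=P_iF|\G_i$ maps the two summands of $\G_i$ into the orthogonal spaces $X_i\otimes q_0\D$ and $X_i\otimes Y'$. Hence $G_i=g_i\oplus g_i'$, where
\[
g_ig_i^*=B_i(Y),\qquad g_i'=I_{X_i}\otimes(I-\Delta^2)|Y' .
\]

\medskip\noindent\emph{Step 4. Counting small singular values.}
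Let $h(x)=\log\frac{\lambda+x}{\lambda+1}$. On $[0,1]$, concavity gives $h(x)\ge-\ell(1-x)$. On $[\eta,1]$ we also have $h(x)\ge\log\eta$. Therefore
\[
\sum_i\tr h(g_i^*g_i)\ge-\ell(\gamma_0-\beta_n)-ys_n\log(1/\eta)
\]
and
\[
\sum_i\tr h(g_i'^*g_i')\ge-2\ell s_n\tr\bigl(\Delta^2(q_1-q_0)\bigr)\ge-2\ell\varepsilon s_n .
\]
Put $m=\gamma_0-\beta_n+2\varepsilon s_n$, so that $0\le m\le(y+2)s_n$. Lemma \ref{triangular} yields
\begin{equation}\label{lower}
\tr h(F^*F)\ge-\ell m-ys_n\log(1/\eta).
\end{equation}

For an upper bound, note that $h(x)\le\frac{x-1}{1+\lambda}$ for all $x\ge0$. For $0\le x<\lambda$ we have the better estimate
\[
h(x)\le\log2-\ell\le\frac{x-1}{1+\lambda}-(\ell-2).
\]
Let $\nu=\tr1_{[0,\lambda)}(F^*F)$. These estimates and (\ref{HS}) give
\[
\tr h(F^*F)\le s_n\|f\|_2^2-(\ell-2)\nu .
\]
Comparing with (\ref{lower}), we find $(\ell-2)\nu\le\ell m+cs_n$. By (\ref{ell}), $\nu\le m+\varepsilon s_n$. Using (\ref{beta}) and (\ref{y}), we conclude that
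\begin{equation}\label{count}
\gamma-\nu\ge\gamma_1+\beta_n-3\varepsilon s_n\ge(r_1-e_k/d_k-5\varepsilon)s_n .
\end{equation}

\medskip\noindent\emph{Step 5. Localizing the range of $F$.}
Let $Q$ be the projection onto the range of $F\,1_{[\lambda,\infty)}(F^*F)$. Then
\[
Q\le P_\M,\qquad\tr(Q)=\gamma-\nu,\qquad Q\le\lambda^{-1}FF^* .
\]
Put $\Pi=P_{<n}\hat q_1$. It follows that
\begin{equation}\label{Pi}
\tr(\Pi P_\M\Pi)\ge\gamma-\nu-\lambda^{-1}\|(I-\Pi)F\|_2^2 ,
\end{equation}
and $\|(I-\Pi)F\|_2^2\le\|(I-\hat q_1)F\|_2^2+\|P_{\ge n}F\|_2^2$.

Since $(I-\hat q_1)\iota=0$, (\ref{amp}) and (\ref{spill}) give $\|(I-\hat q_1)F\|_2^2\le\varepsilon\lambda s_n$. For the other term, put
\[
t_l=\|P_{\ge l}f\|_2^2+\|P_{\ge l}V\Delta\|_2^2 .
\]
This sequence does not depend on $n$, and it decreases to zero. For $j<n$ we have $P_{\ge n}C_j=C_j(I\otimes P_{\ge n-j})$ and $P_{\ge n-j}\iota=0$. So, for each fixed $l<n$,
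\[
\|P_{\ge n}F\|_2^2\le\sum_{j<n}d_jt_{n-j}\le t_ls_n+t_0(s_n-s_{n-l}).
\]
By amenability, $\|P_{\ge n}F\|_2^2=o(s_n)$. Thus (\ref{count}) and (\ref{Pi}) give
\[
\tr(\Pi P_\M\Pi)\ge(r_1-e_k/d_k-6\varepsilon)s_n-o(s_n).
\]
On the other hand, by (\ref{V}) and (\ref{est}),
\[
\tr(\Pi P_\M\Pi)=r_1s_n-\kappa_n+\sum_{j<n}\tr\Theta^j(\Delta^2(I-q_1))\le(r_1+\varepsilon)s_n-\kappa_n .
\]
The terms $r_1s_n$ cancel, leaving $\limsup\kappa_n/s_n\le e_k/d_k+7\varepsilon$. Since $\varepsilon$ was arbitrary, the proof is complete.
\end{proof}

The converse direction of our theorem needs only one family of representations.

\begin{example}\label{weighted}
Let $X$ be any subproduct system, and put $H=\bigoplus_nX_n\otimes L^2(M)$. Define $P_n$ and $C_1$ as in Section \ref{poisson}. For $L\ge0$ and $0<t\le1$, let $T^{L,t}$ be given by $\tilde T=wC_1$, where $w$ multiplies the summand of degree $L+1$ by $t^{1/2}$ and fixes the others.

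This is a pure representation of $X$ with finite defect. Multiplying all summands of degree greater than $L$ by $t^{1/2}$ gives a similarity between it and the unweighted shift $T^{0,1}$. For $n>L$ we have $I-\Theta^n(I)=P_{<n}+(1-t)(P_n+\dots+P_{n+L})$. Hence
\[
\tr(N_n)=s_n,\qquad\kappa_n=s_n+(1-t)(d_n+\dots+d_{n+L}).
\]
\end{example}

\begin{theorem}\label{main}
Let $X$ be a regular subproduct system over a finite factor. The following assertions are equivalent.
\begin{enumerate}
\item[(1)] $d_n/s_n\to0$.
\item[(2)] For every pure representation $T$ of $X$ with finite defect, the curvature and the multiplicity exist, and $K(T)=e(T)$.
\item[(3)] The curvature exists for all pure representations of $X$ with finite defect, and it is invariant under similarity.
\end{enumerate}
When these hold, $K(T)=\inf_ke_k/d_k$. Moreover, $K(T')\le K(T)$ whenever $T$ and $T'$ are pure, have finite defect, and are intertwined by an operator $H\to H'$ with dense range.
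\end{theorem}

\begin{proof}
Assume (1), and put $K=\limsup\kappa_n/s_n$. By Proposition \ref{key}, $e_k\ge Kd_k$ for all $k$. So, by (\ref{trivial}),
\[
Ks_n\le\tr(N_n)\le\kappa_n\qquad\text{for all }n .
\]
Hence $\kappa_n/s_n$ and $\tr(N_n)/s_n$ both converge to $K$, which proves (2). The numbers $e_k/d_k$ are at least $K$ and their weighted averages tend to $K$, so their infimum is $K$.

Assertion (2) and inequality (\ref{mono}) imply (3) and the last statement of the theorem. Finally, (3) implies that $K(T^{0,1/2})=K(T^{0,1})=1$. By Example \ref{weighted}, this is (1).
\end{proof}

\begin{corollary}\label{dichotomy}
Let $X$ be balanced and put $D=\lim d_n^{1/n}$.
\begin{enumerate}
\item[(1)] If $D=1$, then $K(T)=e(T)$ for every pure $T$ with finite defect.
\item[(2)] If $D>1$, then the curvature takes every value in $[1,\infty)$ on the pure representations with finite defect that are similar to the shift. All of these have multiplicity $1$.
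\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{balanced} and Theorem \ref{main}. For the second, $d_{n+i}/s_n\to(D-1)D^i$ for each $i$. So Example \ref{weighted} gives $K(T^{L,t})=1+(1-t)(D^{L+1}-1)$.
\end{proof}

\section{Completely Positive Maps and Row Contractions}

Let $\Theta$ be a contractive normal completely positive map of finite index on a semifinite factor. Represent the factor so that its commutant $M$ is finite. Then $\Theta$ comes from the identity representation of its Arveson--Stinespring correspondence $\E_\Theta$ \cite[Section 4]{MS}.

There are two natural systems to use. The full system over $\E_\Theta$ gives the curvature $K(\Theta,\tr)$ of \cite{MS}. The correspondences $\E_{\Theta^n}\subseteq\E_\Theta^{\otimes n}$ form a smaller system, with $d_n=d(\Theta^n)$, and the identity representation is a representation of this system as well \cite{SS}. Lemma \ref{irreducible}, Proposition \ref{balanced} and Theorem \ref{main} therefore give the following.

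\begin{corollary}
Suppose that $\Theta$ is pure and that $\tr(I-\Theta(I))<\infty$.
\begin{enumerate}
\item[(1)] If $d(\Theta)=1$, then $K(\Theta,\tr)=\lim_n\tr(N_n)/n$.
\item[(2)] If each $\E_{\Theta^n}$ is irreducible and $d(\Theta^n)^{1/n}\to1$, then (\ref{GB}) holds with $s_n=\sum_{j<n}d(\Theta^j)$.
\end{enumerate}
\end{corollary}

For a single contraction, the relation between curvature and index goes back to Parrott \cite{Pa}. In the other direction, Corollary \ref{dichotomy} shows that the curvature of \cite{MS} is not a similarity invariant over any correspondence of left dimension greater than $1$.

\begin{example}
For each $\delta\ge2$ there is a self-conjugate correspondence of dimension $\delta$, over a suitable $II_1$ factor, that generates a Temperley--Lieb category \cite{BHP}. The Jones--Wenzl projections define a subproduct system with irreducible fibres and $d_{n+1}=\delta d_n-d_{n-1}$. Thus its curvature is a multiplicity exactly when $\delta=2$, that is, at Jones index $4$.
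\end{example}

From now on $M=\C$ and $\E=\C^d$. The space $A=\bigoplus X_n$, with product $\xi\eta=p_{m+n}(\xi\otimes\eta)$, is a graded algebra. A representation of $X$ is a row contraction $(T_1,\dots,T_d)$ that satisfies the relations of $A$. It makes $H$ a left $A$-module, and $\Theta(a)=\sum T_iaT_i^*$.

\begin{theorem}\label{integer}
Suppose that $X$ is regular and amenable and that $A$ has no zero divisors. Then the curvature of every pure representation with trace class defect $I-\sum T_iT_i^*$ is an integer.
\end{theorem}

\begin{proof}
Let $H_k$ be the closed span of $X_kH$, which is $(\ker\tilde T_k^*)^\perp$. The graded $A$-module $\bigoplus_kH_k/H_{k+1}$ has components of finite dimension $e_k$. The span of $X_k(H/H_1)$ is dense in $H_k/H_{k+1}$, hence equal to it. So this module is generated by finitely many elements of degree zero.

Adjoining these generators one at a time gives a filtration with quotients $A/J_1,\dots,A/J_{e_0}$, where the $J_i$ are graded left ideals. If $J_i=0$, then $A/J_i$ contributes $s_n$ to $\tr(N_n)$. Otherwise $J_i$ contains a nonzero element of some degree $m$. Right multiplication by this element is injective, so $A/J_i$ contributes at most $s_n-s_{n-m}=o(s_n)$. By Theorem \ref{main}, $K(T)$ is the number of indices $i$ with $J_i=0$.
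\end{proof}

When $M=\C$, condition (\ref{bal}) says that $\sum_iS_i^*S_i$ is a scalar on each $X_n$, where $S_i$ is left multiplication by the $i$th basis vector of $\E$. By Schur's lemma, this holds whenever some group of unitaries on $\E$ acts irreducibly on every $X_n$.

\begin{example}
Consider the relations $T_jT_i=q_{ij}T_iT_j$ for $i<j$, where $|q_{ij}|=1$. Then $A$ is a skew polynomial ring, so it has no zero divisors, and $d_n=\binom{n+d-1}{d-1}$. The normalized monomials $v_\alpha$, $|\alpha|=n$, form an orthonormal basis of $X_n$, and $S_i^*S_iv_\alpha=\frac{\alpha_i+1}{n+1}v_\alpha$. So $X$ is balanced and amenable.

We conclude that, for every pure $q$-commuting row contraction with trace class defect,
\[
d!\lim_{n\to\infty}\frac{\tr(I-\Theta^n(I))}{n^d}
=d!\lim_{n\to\infty}\frac{\dim\ker\Theta^n(I)}{n^d}\in\mathbb Z .
\]
When all $q_{ij}=1$ and the defect has finite rank, this is the result of \cite{GRS} and \cite{Fa}.
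\end{example}

The next criterion applies to systems that need not be balanced. For $b\in X_k$, let $R_{b,j}:X_j\to X_{j+k}$ denote right multiplication by $b$.

\begin{proposition}\label{det}
Let $X$ be amenable. Suppose that for every nonzero homogeneous $b\in A$ there is a constant $C$ such that
\[
\sum_{j<n}\log\det(R_{b,j}^*R_{b,j})\ge-Cs_n\qquad\text{for all }n .
\]
Then $X$ is regular.
\end{proposition}

\begin{proof}
Let $Y\subseteq X_k\otimes\C^r$. Let $\rho$ be the number of positions that occur as the last nonzero coordinate of a vector in $Y$. Then $\dim Y\le\rho d_k$. Choose vectors $a_1,\dots,a_\rho\in Y$ that realize these positions in decreasing order and satisfy $\sum\|a_i\|^2\le1$. Let $b_i\in X_k$ be the last nonzero coordinate of $a_i$.

Define $F_j$ on $X_j\otimes\C^\rho$ by $F_j(\xi_1,\dots,\xi_\rho)=\sum\xi_ia_i$. Then $F_jF_j^*\le B_{j+k}(Y)\le I$. Lemma \ref{triangular}, with $\lambda\downarrow0$, gives
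\[
\det(F_j^*F_j)\ge\prod_i\det(R_{b_i,j}^*R_{b_i,j}).
\]
So there is a constant $C'$ such that the operators $F_j^*F_j$, $j<n$, have in total at most $C's_n/\log(1/\eta)$ eigenvalues below $\eta$. By the min--max principle,
\[
\sum_{i=k}^{n-1}\tr1_{[\eta,1]}(B_i(Y))\ge\rho s_{n-k}-C's_n/\log(1/\eta).
\]
Hence $\rk(Y)\ge\rho\ge\dim Y/d_k$.
\end{proof}

\begin{example}
Let $\Gamma$ be a torsion-free nilpotent group, and let $S=\{g_1,\dots,g_d\}$ be a symmetric generating set containing the identity. Impose the relations $T_w=T_{w'}$ whenever $w$ and $w'$ are words of the same length with the same product in $\Gamma$. \emph{Then every pure row contraction with trace class defect that satisfies these relations has integer curvature.}

To prove this, let $m_n(g)$ be the number of words of length $n$ with product $g$, and let $v_{n,g}$ be the normalized sum of the corresponding basis tensors. These vectors, for $g\in S^n$, form an orthonormal basis of $X_n$, and
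\[
v_{j,g}\,v_{k,h}=\Bigl(\frac{m_j(g)\,m_k(h)}{m_{j+k}(gh)}\Bigr)^{1/2}v_{j+k,gh}.
\]
By Pansu's theorem \cite{Pan}, $d_n=|S^n|$ is asymptotic to a constant times a power of $n$. So $X$ is amenable and $nd_n=O(s_n)$.

Fix an invariant total order on $\Gamma$. Let $b=\sum c_hv_{k,h}\ne0$, and let $h_0$ be the largest $h$ with $c_h\ne0$. The largest group element occurring in $v_{j,g}b$ is $gh_0$. Thus $R_{b,j}$ is triangular and injective, and $A$ has no zero divisors. Put $\Lambda_j=\sum_{g\in S^j}\log m_j(g)$, so that $0\le\Lambda_j\le jd_j\log d$. Lemma \ref{triangular} gives
\[
\log\det(R_{b,j}^*R_{b,j})\ge d_j\log|c_{h_0}|^2+\Lambda_j-\Lambda_{j+k}.
\]
The sum over $j<n$ telescopes, and it is at least
\[
s_n\log|c_{h_0}|^2-k(n+k)d_{n+k}\log d\ge-Cs_n .
\]
So Proposition \ref{det} and Theorem \ref{integer} apply.
\end{example}

We close by showing that the hypotheses of Theorem \ref{main} cannot simply be deleted.

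\begin{example}\label{notpure}
Let $d=1$, and let $T$ be the bilateral shift with one weight equal to $t^{1/2}$, where $0<t<1$, and all other weights equal to $1$. Then $\kappa_n=(1-t)n$, while $N_n=0$. So (\ref{GB}) fails for this representation, which is not pure.
\end{example}

\begin{example}\label{irregular}
Let $X$ be defined by the relations $xy=yx$ and $y^2=0$. Then $s_n=2n-1$, so $X$ is amenable. Its Fock space is $H^2\oplus yL^2_a$, where $H^2$ and $L^2_a$ are the Hardy and Bergman spaces in the variable $x$, and $\|x^m\|^2=1/(m+1)$ in $L^2_a$.

Following Horowitz \cite{Ho}, consider the product
\[
\phi(x)=\prod_{j\ge1}\bigl(1-\sqrt2\,x^{10^j}\bigr).
\]
It lies in $L^2_a$, since $\|\phi\|^2\le1+\sum_j2\cdot3^{j-1}10^{-j}$. Let $\mathcal I$ be the invariant subspace of $L^2_a$ that $\phi$ generates, and let $T$ be the compression of the shift to $H=H^2\oplus y\mathcal I^\perp$. Then $T$ is pure, and $I-\Theta^n(I)=P_HP_{<n}|H$. Since $\phi(0)=1$, no nonzero polynomial is orthogonal to $\mathcal I$. Hence $\tr(N_n)=n$, and $e(T)=1/2$.

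Now let $N=10^j$, and for $0\le m<N$ put
\[
v_m=\sum_{l\ge0}(m+lN+1)\,2^{-l/2}x^{m+lN}\in L^2_a .
\]
For $u\in L^2_a$, the inner product $\langle u,v_m\rangle$ is the average of $\zeta^{-m}u(\zeta)$ over the solutions of $\zeta^N=2^{-1/2}$. These are zeros of $\phi$, so $v_m\in\mathcal I^\perp$. The vectors $v_m$ are orthogonal and satisfy $\|v_m\|^2\le4N$, and the degree $m$ term of $v_m$ has squared norm $m+1$. So, for $n=N+1$,
\[
\kappa_n\ge n+\sum_{m<N}\frac{m+1}{4N}=\frac{9n}8 .
\]
Thus $\limsup\kappa_n/s_n\ge9/16>e(T)$, and (\ref{GB}) fails for this amenable system.
\end{example}

\end{document}
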